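# Wide Binary Evaporation by Dark Solitons beyond the Diffusion Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the evaporation of wide binaries by dark solitons without assuming that individual kicks are small. For spherical perturbers of any mass, radius and decreasing density profile, we determine the mean lifetime up to absolute constants. It is never shorter than $16\Omega/(9\pi^3G\rho)$, where $\Omega$ is the orbital frequency and $\rho$ the perturber mass density. In the limit of heavy solitons, the mean lifetime for thermal eccentricities lies between $0.0860$ and $0.0890$ times $\Omega/(G\rho)$. In the same limit the steady-state distribution of semi-major axes falls as $a^{-3}$, and the lifetime has tail exponent $7/3$. The sensitivity of the widest GAIA halo-like binaries therefore saturates at a dark matter fraction of a few percent. The published binary-count test in Boötes I cannot exclude fractions below $0.009$, almost ten times the limit recently reported.

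## 1 Introduction

Wide binaries are weakly bound, and their survival tests the granularity of dark matter [1–3]. Qiu et al. [4] calculated the mean rate at which solitons of a given profile heat a binary. They integrated this rate to obtain an evaporation time $t_d$ and applied it to GAIA binaries. At fixed soliton radius, $t_d$ is inversely proportional to the soliton mass $m_s$.

Other analytic treatments also rely on the first two moments of the kicks. Fokker–Planck equations have been derived for fluctuating tides [5] and for passing stars [6]. The most complete one, by Caputo, Tomaselli and Hamilton [7], covers arbitrary profiles and all orbital elements. Its authors note that the truncation becomes inaccurate when a binary has few encounters. Olea-Romacho [8] applied a mean-heating time to the Boötes I binaries of Ref. [9] and reported limits on the dark matter fraction down to $f\sim10^{-3}$.

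Strong kicks have mainly been treated by estimates and simulations. They lead to a catastrophic regime [1, 2], with a mass-independent disruption time conventionally written as $0.07\,\Omega/(G\rho)$ [10]. Monte Carlo studies find a power-law tail of separations [3, 11]. Collins and Sari [12] showed that distant encounters drive Lévy flights in the eccentricity and inclination of nearly circular orbits.

In this paper we keep the full kick distribution and the evolution of the eccentricity. Section 2 sets up the evolution equation. Section 3 bounds the lifetime from both sides for all soliton masses and radii. Section 4 obtains exact rates and exponents for heavy solitons and for power-law mass functions. Section 5 applies the results to the GAIA and Boötes I binaries, and Section 6 concludes.

Several tools are borrowed. Capping the energy of a kick underlies the usual division into diffusive and catastrophic regimes [1, 10], and also Pruitt's exit-time estimates [13]. We use the fractional Laplacian formulas of Getoor and Dyda [14, 15], Lamperti's time change [16], and the relation between Cramér's condition and lifetime tails [17]. To our knowledge, Results 1–3 below are new.

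## 2 Kicks from solitons

Consider a binary of total mass $M$, separation $\mathbf r$, relative velocity $\mathbf v$, semi-major axis $a$ and eccentricity $e$. We write

$$
w=\frac{GM}{a}=\frac{2GM}{r}-v^2,\qquad \Omega=\frac{w^{3/2}}{GM}.
\tag{2.1}
$$

The binary is destroyed when $w$ reaches zero or becomes negative.

The perturbers are spherical, with a density that does not increase outward. This includes the three profiles of Ref. [4]. Any mixture of masses and radii is allowed, with total density $\rho=f\rho_{\rm DM}$. They are randomly placed and move on straight lines, with isotropic velocities $\mathbf V$ relative to the binary.

We treat encounters as impulsive and average over orbital phase, as in the impulsive Fokker–Planck theory [7]. All results refer to this model. We make no expansion in the size of a kick.

A star at distance $b$ from a trajectory receives the impulse

$$
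k(b)=\frac{2Gm(b)}{bV},
\tag{2.2}
$$

where $m(b)$ is the projected mass within $b$. Since $m(b)$ increases and $m(b)/b^2$ decreases,

$$
|k'|\le \frac kb\le\frac{\kappa}{b^2},\qquad \kappa=\frac{2Gm_s}{V}.
$$

Let $s=r\sin\theta$ be the separation projected on the impact plane. Let the two stars lie at distances $b_1,b_2$ from the trajectory and subtend an angle $\chi$ there. With $k_i=k(b_i)$, the relative kick $\boldsymbol\Delta$ satisfies

$$
\Delta^2=(k_1-k_2)^2+2k_1k_2(1-\cos\chi)\le\left(\frac{\kappa s}{b_1b_2}\right)^2 .
\tag{2.3}
$$

The inequality uses $|k_1-k_2|\le\kappa|b_1^{-1}-b_2^{-1}|$ and $k_1k_2\le\kappa^2/(b_1b_2)$. Thus no soliton kicks harder than a point mass on the same trajectory.

Use a complex coordinate $z$ in the impact plane, so that $b_1b_2=|z^2-s^2/4|$. With $\zeta=z^2$, the region $b_1b_2<X$ has area

$$
\int_{|\zeta-s^2/4|<X}\frac{d^2\zeta}{2|\zeta|}\le\int_{|\zeta|<X}\frac{d^2\zeta}{2|\zeta|}=\pi X ,
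$$

which is a case of Pólya's lemniscate inequality. For number density $n$, kicks larger than $y$ therefore occur at a rate of at most $nV\pi\kappa s/y=2\pi G\rho s/y$. Let $\nu_{\mathbf r}(d\boldsymbol\Delta)$ be the kick rate summed over all perturbers. The average of $\sin\theta$ is $\pi/4$, so

$$
\nu_{\mathbf r}(\Delta>y)\le\frac{\pi^2G\rho\,r}{2y}.
\tag{2.4}
$$

The soliton masses, radii and speeds have dropped out of this bound.

The set of orbits with given $(a,e)$ is invariant under $\mathbf v\to-\mathbf v$, so we may symmetrize the kicks. A function $\phi(a,e)$, set to zero on unbound orbits, changes at the mean rate

$$
\mathcal L\phi=\left\langle\int\nu_{\mathbf r}(d\boldsymbol\Delta)\left[\frac{\phi(\mathbf v+\boldsymbol\Delta)+\phi(\mathbf v-\boldsymbol\Delta)}2-\phi(\mathbf v)\right]\right\rangle .
\tag{2.5}
$$

Angle brackets denote the orbit average, and $\mathbb E$ will denote the average over encounter histories. Expanding Eq. (2.5) to second order gives the Fokker–Planck operator.

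We use two properties of this evolution. The first is Dynkin's formula, $\mathbb E\,\phi_t=\phi_0+\mathbb E\int_0^t\mathcal L\phi\,dt'$.

The second is detailed balance. At fixed $\mathbf r$, the symmetrized kicks $\mathbf v\to\mathbf v'$ and $\mathbf v'\to\mathbf v$ have equal rates. Hence $\mathcal L$ is symmetric with respect to the phase volume

$$
d\mathcal V\propto a^{1/2}\,da\,de^2 .
\tag{2.6}
$$

In particular, the phase-space density $F_t$ at a given orbit equals $\mathbb E\,F_0(a_t,e_t)$ for a binary started on that orbit. "Thermal" will mean uniform in $e^2$.

## 3 Evaporation time

Define the capped heating rate

$$
h(a,e)=\left\langle\int\nu_{\mathbf r}(d\boldsymbol\Delta)\,\min(\Delta^2,w)\right\rangle .
\tag{3.1}
$$

Let $h_+(w)$ be its supremum over all orbits with binding parameter at least $w$. Let $h_-(w)$ be its infimum over all orbits with binding parameter at most $w$. Appendix A shows that both are comparable to

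$$
H(a)=\int dn\,V\int_0^\infty2\pi b\,db\,\min\left\{\frac{k(b)^2a^2}{(a+b)^2},\,\frac{GM}{a}\right\},
\tag{3.2}
$$

where $\int dn$ runs over the number density of perturbers of all types and speeds.

**Result 1.** *For every perturber population of Section 2, the following hold.*

*(a) The mean lifetime $T(a,e)$ of any orbit satisfies*

$$
T\ge t_{\rm cap}\equiv\int_0^w\frac{dw'}{h_+(w')},\qquad
T\ge t_{\rm fl}\equiv\frac{16}{9\pi^3}\frac{\Omega}{G\rho}.
\tag{3.3}
$$

*(b) Let the initial population be thermal, with $dN/da\propto a^{-\gamma}$ and $\gamma\ge1$. Then at every $(a,e)$,*

$$
\frac{F_t}{F_0}\ge\left(1-\frac{t}{t_{\rm fl}(a)}\right)_+^{(2\gamma+1)/3}.
\tag{3.4}
$$

*(c) Let a population fill phase space uniformly between $a$ and $2a$. Its mean lifetime $\bar T$ satisfies*

$$
\bar T\le\frac{3.1\,w}{h_-(w)},\qquad
\frac1{2500}\,\frac{w}{H(a)}\le\bar T\le38\,\frac{w}{H(a)} .
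\tag{3.5}
$$

If the cap is removed and the orbit is held circular, $t_{\rm cap}$ becomes the inclination-averaged evaporation time of Ref. [4]. That time tends to zero as $m_s\to\infty$, while $T$ stays above $t_{\rm fl}$, so its error is unbounded. The ratio $\bar T H/w$ stays between fixed constants for all parameters. The constants in the last part of Eq. (3.5) are far from optimal, and $h_\pm$ should be used for numerical work.

**Lower bounds.** The kicks $\pm\boldsymbol\Delta$ change $w$ to

$$
w_\pm=w-\Delta^2\mp2\,\mathbf v\cdot\boldsymbol\Delta .
$$

Let $\phi(w)$ be convex and zero for $w\le0$. Then $\tfrac12[\phi(w_+)+\phi(w_-)]\ge\phi(w-\Delta^2)$. Suppose that on every orbit

$$
\left\langle\int\nu_{\mathbf r}(d\boldsymbol\Delta)\,[\phi(w)-\phi(w-\Delta^2)]\right\rangle\le1 .
\tag{3.6}
$$

Then $\mathcal L\phi\ge-1$, and Dynkin's formula gives

$$
T\ge\phi(w_0),\qquad \mathbb E\,\phi(w_t)\ge\phi(w_0)-t .
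\tag{3.7}
$$

Appendix B verifies that no boundary term arises from very tight orbits.

First take $\phi=t_{\rm cap}$, which is convex because $h_+$ decreases with $w$. Convexity gives $\phi(w)-\phi(w-\Delta^2)\le\min(\Delta^2,w)/h_+(w)$, so Eq. (3.6) holds.

Next take $\phi=w_+^{3/2}$, where the subscript now denotes the positive part. Integration by parts and Eq. (2.4) give

$$
\int\nu_{\mathbf r}\,[\phi(w)-\phi(w-\Delta^2)]
=\int_0^{\sqrt w}3y\sqrt{w-y^2}\;\nu_{\mathbf r}(\Delta>y)\,dy
\le\frac{3\pi^3}{8}G\rho\,rw .
$$

Since $\langle r\rangle w=GM(1+e^2/2)\le3GM/2$, the rescaled function $\phi=t_{\rm fl}$ satisfies Eq. (3.6). This proves (a).

For (b), Eq. (2.6) gives $F_0\propto a^{-\gamma-1/2}\propto t_{\rm fl}^{\,q}$ with $q=(2\gamma+1)/3\ge1$. Detailed balance, Jensen's inequality and Eq. (3.7) then yield

$$
\frac{F_t}{F_0}=\frac{\mathbb E\,t_{\rm fl}(a_t)^q}{t_{\rm fl}(a)^q}\ge\left(\frac{\mathbb E\,t_{\rm fl}(a_t)}{t_{\rm fl}(a)}\right)^q\ge\left(1-\frac t{t_{\rm fl}(a)}\right)_+^q .
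$$

**Upper bound.** Let $w_1=GM/a$ correspond to the inner edge of the population. Put $g(w)=\min(w/w_1,1)$, and take $\phi=1+g$ on bound orbits, so that $0\le\phi\le2$. There are two cases for a pair of kicks $\pm\boldsymbol\Delta$.

- If both leave the binary bound, concavity of $g$ shows that the mean loss of $\phi$ is at least $g(w)-g(w-\Delta^2)$.
- If at least one unbinds it, the mean final value of $\phi$ is at most $1$, so the loss is at least $g(w)$.

Hence $\mathcal L\phi\le0$ everywhere, and $\mathcal L\phi\le-h/w_1$ for $w\le w_1$. From any starting orbit, the mean time spent at $w\le w_1$ is therefore at most

$$
\Theta=\frac{2w_1}{h_-(w_1)} .
$$

It remains to count the time spent on tighter orbits. By detailed balance, this equals the time that tighter orbits spend in the initial shell, integrated over their phase volume and divided by the volume of the shell. It is at most $\Theta/(2^{3/2}-1)$. The sum of the two times is below $3.1\,w_1/h_-(w_1)$. Appendix A derives the remaining inequalities in (c).

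## 4 Heavy solitons and power-law populations

### 4.1 Lifetime

Kicks comparable to the orbital speed come from impact parameters near

$$
b_k=\left(\frac{2Gm_s}{V\Omega}\right)^{1/2}.
$$

We call solitons of radius $R$ heavy when $b_k\gg a,R$. We take this limit in the kick distribution and study the resulting equation.

A kick then has size $\kappa s/b^2$, and its direction $\mathbf d$ is uniform in the impact plane. Sizes between $y$ and $y+dy$ occur at the rate $2\pi G\rho s\,dy/y^2$. Equation (2.5) becomes

$$
\mathcal L\phi=-\pi^2G\rho\left\langle\overline{s\,(-\partial_{\mathbf d}^2)^{1/2}\phi}\right\rangle .
\tag{4.1}
$$

The bar averages over the directions of $\mathbf V$ and $\mathbf d$, and

$$
(-\partial_{\mathbf d}^2)^{1/2}\phi=\frac1\pi\int_0^\infty\frac{2\phi(\mathbf v)-\phi(\mathbf v+y\mathbf d)-\phi(\mathbf v-y\mathbf d)}{y^2}\,dy .
$$

Along any line in velocity space, $w=c^2-u^2$, where $u=\mathbf v\cdot\mathbf d$ and $c$ is constant. This allows us to apply Dyda's formula [15]. For $0<\alpha<2$, $p>-1$ and $|u|<c$, it states that

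$$
(-\partial_u^2)^{\alpha/2}(c^2-u^2)_+^p=C_p\,c^{2p-\alpha}\,{}_2F_1\!\left(\frac{1+\alpha}2,\frac\alpha2-p;\frac12;\frac{u^2}{c^2}\right),
\tag{4.2}
$$

$$
C_p=\frac{2^\alpha\,\Gamma(p+1)\,\Gamma(\frac{1+\alpha}2)}{\sqrt\pi\,\Gamma(p+1-\frac\alpha2)} .
$$

The formula includes the kicks that unbind the binary. For $\alpha=1$ and $p=3/2$, its right side is $\frac32(w-u^2)$.

The averages of $\sin\theta$ and $\sin^3\theta$ are $\pi/4$ and $3\pi/16$. In terms of the radial and tangential velocities, they give

$$
\bar s=\frac{\pi r}4,\qquad \overline{s\,u^2}=\frac{\pi r}{64}\,(6v_r^2+5v_t^2).
$$

The orbit averages are

$$
\langle rw\rangle=GM\left(1+\tfrac12e^2\right),\quad
\langle rv_r^2\rangle=\tfrac12GMe^2,\quad
\langle rv_t^2\rangle=GM(1-e^2).
$$

Substituting into Eq. (4.1), we obtain an exact law for the orbital frequency:

$$
\mathcal L\,\Omega=-G\rho\,\psi(e),\qquad\psi(e)=\frac{3\pi^3}{128}\,(11+10e^2).
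\tag{4.3}
$$

**Result 2.** *In the heavy limit, $1/\psi(1)\le G\rho T/\Omega\le1/\psi(0)$ for every initial eccentricity. For thermal initial eccentricities,*

$$
0.0860\simeq\frac8{3\pi^3}\;\le\;\frac{G\rho\,T}{\Omega}\;\le\;\frac{64}{15\pi^3}\ln\frac{21}{11}\simeq0.0890 .
\tag{4.4}
$$

This fixes the catastrophic-regime coefficient to within $\pm2\%$. It also shows that the constant $16/(9\pi^3)\simeq0.0573$ in $t_{\rm fl}$ is within a factor $1.6$ of the heavy-limit value.

To derive Result 2, introduce the clock $d\tau=G\rho\,dt/\Omega$. Then $G\rho T=\int_0^\infty\mathbb E\,\Omega_\tau\,d\tau$, with $\Omega=0$ after disruption. By Eq. (4.3) and Appendix B,

$$
\frac{\Omega_\tau}{\Omega_0}\exp\int_0^\tau\psi\,d\tau'
$$

is a martingale with mean one. We reweight the encounter histories by this factor and denote the new average by $\mathbb E'$. This gives

$$
\frac{G\rho T}{\Omega_0}=\int_0^\infty d\tau\;\mathbb E'\exp\left[-\int_0^\tau\psi(e_{\tau'})\,d\tau'\right],
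\tag{4.5}
$$

from which the first statement follows.

The change of clock replaces the symmetry measure $d\mathcal V$ by $d\mathcal V/\Omega$, and the reweighting multiplies it by $\Omega^2$. The new process thus obeys detailed balance with respect to

$$
\Omega\,d\mathcal V\propto d\ln a\;de^2 .
$$

Its transition rates are invariant under rescaling of $a$. The eccentricity therefore evolves as a Markov process on its own, and the thermal distribution is stationary under $\mathbb E'$.

We now apply Jensen's inequality in two ways. Applied to the average over histories, it bounds the integrand of Eq. (4.5) below by $\exp(-\tau\int_0^1\psi\,de^2)$. Applied to the time average in the exponent, it bounds the integrand above by $\int_0^1\exp(-\tau\psi)\,de^2$. Integration over $\tau$ gives

$$
\left(\int_0^1\psi\,de^2\right)^{-1}\le\frac{G\rho T}{\Omega_0}\le\int_0^1\frac{de^2}{\psi},
$$

which is Eq. (4.4).

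### 4.2 Tails of the distributions

The method extends to isotropic tidal kicks whose amplitudes $\eta$ occur at a rate proportional to $\eta^{-1-\alpha}d\eta$, with $1\le\alpha<2$. For these,

$$
\mathcal L\phi=-\left\langle r^\alpha\int\sigma(d\mathbf d)\,(-\partial_{\mathbf d}^2)^{\alpha/2}\phi\right\rangle ,
\tag{4.6}
$$

where $\sigma$ is a finite measure on directions relative to $\mathbf r$. Heavy solitons have $\alpha=1$.

Other values of $\alpha$ describe mass functions, which Ref. [4] left open. A soliton with $R\gg a$ has tidal amplitude $\eta=2Gm_s/(VR^2)$. Its encounter rate per unit area in $b/R$ is $VR^2dn=2G\,d\rho/\eta$. Dilute axion stars with weak self-interaction have $R\propto1/m_s$, so $\eta\propto m_s^3$. A scale-free spectrum $dn/dm_s\propto m_s^{-\beta}$ of such large solitons, with $2<\beta<5$, therefore gives $\alpha=(\beta+1)/3$.

Let $N(>a)$ be the mean time that a binary spends on bound orbits wider than $a$. Multiplied by a constant birth rate, this is the steady-state number of such binaries.

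**Result 3.** *Under Eq. (4.6), the following hold.*

*(a) For a binary born at $a_0$ with any eccentricity, and for all $a>a_0$,*

$$
c_1\le\frac{N(>a)}{a_0^{1-\alpha/2}\,a^{-1-\alpha}}\le c_2 .
\tag{4.7}
$$

*The positive constants $c_1,c_2$ depend only on $GM$, $\alpha$ and $\sigma$.*

*(b) For thermal initial eccentricities, the moment of order $j>0$ of the lifetime is finite if and only if*

$$
j<\frac{5+2\alpha}{3\alpha}.
\tag{4.8}
$$

The derivation is in Appendix C. Its main input is that $C_p$ vanishes at $p=\alpha/2-1$, so $a^{1-\alpha/2}$ has no mean drift.

Equation (4.7) is the cumulative form of $dN/da\propto a^{-2-\alpha}$. Heavy solitons thus leave an $a^{-3}$ tail, and their lifetime exponent is $7/3$. Survival is therefore not exponential in time, even in the catastrophic regime. The limit $\alpha\to2$ is the white-noise tidal regime treated in Ref. [7].

## 5 Results for wide binary catalogs and ALP solitons

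### 5.1 GAIA halo-like binaries

For $\rho_{\rm DM}=0.4\ {\rm GeV\,cm^{-3}}$,

$$
t_{\rm fl}=\frac{2.57\ {\rm Gyr}}{f}\left(\frac{M}{M_\odot}\right)^{1/2}\left(\frac{a}{0.1\ {\rm pc}}\right)^{-3/2}.
\tag{5.1}
$$

For the benchmark of Ref. [4], with $M=0.5M_\odot$ and $a=0.1$ pc, the evaporation time is $14.3\,B\,(30M_\odot/m_s)/f$ Gyr, where $B$ is their size correction. This falls below $t_{\rm fl}$ once $m_s\gtrsim240\,B\,M_\odot$.

We adopt their criterion, under which a population is disfavored if the catalog-averaged lifetime is below 10 Gyr. We also use their conversion $a=4a_\perp/\pi$ from projected separation. Averaging over their two tabulated catalogs gives:

| Catalog | Mean $\Omega/(G\rho_{\rm DM})$ | No population disfavored for | Heavy solitons disfavored for |
|---|---|---|---|
| I (15 binaries) | 2.53 Gyr | $f<0.014$ | $f>0.023$ |
| II (24 binaries) | 4.88 Gyr | $f<0.027$ | $f>0.044$ |

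The third column follows from Eq. (3.3), and the fourth from Eq. (4.4) with thermal eccentricities. The best attainable sensitivity is thus located within a factor of about $1.6$. Like the original criterion, these are sensitivities without a confidence level.

For Catalog II and $V=200\ {\rm km\,s^{-1}}$, we have $b_k\simeq0.44\,(m_s/10^3M_\odot)^{1/2}$ pc. For axion-like particles (ALPs) of mass $m_a$ and decay constant $f_a$, the stable solitons used in Ref. [4] satisfy

$$
R\lesssim0.023\ {\rm pc}\;\frac{10^3M_\odot}{m_s}\left(\frac{10^{-17}\,{\rm eV}}{m_a}\right)^2,\qquad
m_s\lesssim1.1\times10^3M_\odot\,\frac{f_a}{10^{14}\,{\rm GeV}}\,\frac{10^{-17}\,{\rm eV}}{m_a}.
$$

Throughout $m_a=10^{-17}$–$10^{-15}$ eV, solitons with $m_s\gg10^3M_\odot$ are therefore heavy. They exist for $f_a\gg10^{14}\,{\rm GeV}\,(m_a/10^{-17}\,{\rm eV})$. In this range the sensitivity is $f\simeq0.04$, independent of the axion parameters and of the profile.

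### 5.2 Boötes I

Reference [8] also uses the impulse approximation. It takes $\rho_{\rm DM}=0.158\,M_\odot\,{\rm pc}^{-3}$, $M=0.6M_\odot$, an age of 13 Gyr and an initial slope $\gamma=1.6$. It expects 59.0 pairs with $9000<a_\perp<16000$ au in the absence of disruption. A model is excluded if it leaves fewer than 14.07.

We apply Eq. (3.4), assuming thermal initial eccentricities and a power law that continues to tighter orbits. With these inputs,

$$
t_{\rm fl}=\frac{194\ {\rm Myr}}{f}\left(\frac{a}{16000\ {\rm au}}\right)^{-3/2}.
$$

We need the mean of $a^{3/2}$ over the counting window. For thermal orbits, $r/2a$ has a Beta$(5/2,3/2)$ distribution. The moments of $X=a_\perp/a$ are then, in terms of the beta function,

$$
\mathbb E X^q=2^{q-1}\,\frac{{\rm B}(\frac52+q,\frac32)}{{\rm B}(\frac52,\frac32)}\;{\rm B}\!\left(1+\frac q2,\frac12\right).
$$

At fixed $a_\perp$, the mean of $(a/a_\perp)^{3/2}$ is $\mathbb EX^{-0.9}/\mathbb EX^{0.6}=1.51$. The window average of $(a_\perp/16000\ {\rm au})^{3/2}$ is $0.654$. The right side of Eq. (3.4) is convex in $t/t_{\rm fl}$, so the predicted count obeys

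$$
N_{\rm pred}\ge59.0\,(1-66f)_+^{1.4}
\tag{5.2}
$$

for every perturber mass, radius and profile.

At the reported limit $f\sim10^{-3}$, more than 53 pairs are expected. At the minihalo limit $f=3.7\times10^{-3}$, more than 39 are expected. Both counts are far above the exclusion threshold, and **this test cannot exclude any $f<0.009$**.

Equation (2.4) gives a direct check. At $f=10^{-3}$, a binary with $a=12000$ au receives on average fewer than $0.02$ kicks exceeding $\sqrt w$ in 13 Gyr. At high perturber mass, the mean heating rate is dominated by rare kicks that deposit far more than the binding energy. Keeping only the diffusive channel then overestimates disruption, although it is described as conservative in Ref. [8].

## 6 Conclusion

We have treated binary evaporation by dark solitons with kicks of arbitrary size. The capped heating rate determines the lifetime up to absolute constants for all masses, radii and decreasing profiles. A floor set by the perturber density alone bounds both the lifetime and the depletion of a power-law population. For heavy solitons, the thermal mean lifetime is fixed to $\pm2\%$, and the tail exponents are exact.

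The orbit-averaged Galactic tide conserves $a$ [18]. It therefore leaves intact the statements derived from functions of $a$ alone. These are Result 1(a), the first part of Result 2, and Result 3(a), all well inside the tidal radius. Unbound pairs that remain close [19] are not counted, and they could only increase the count in Eq. (5.2).

We have not found sharp constants between the diffusive and heavy limits, nor the rate at which the heavy limit is approached. Equation (5.2) shows which Boötes I limits cannot hold, and a replacement exclusion curve will require a fit using Eq. (2.5).

## Appendix A: The capped heating rate

For one type of perturber, set $Y(b)=k(b)s/(b+s)$ and

$$
I(s,w)=\int2\pi b\,db\,\min(Y^2,w).
$$

We write $Y_i=Y(b_i)$ and compare $I$ with the integral of $\min(\Delta^2,w)$ over the impact plane.

For the lower estimate, Eq. (2.3) gives $\Delta\ge k_1\sin\chi$. Let $\vartheta$ be the angle at star 1 between the trajectory point and star 2. The law of sines gives $\sin\chi=s\sin\vartheta/b_2$, and $b_2\le b_1+s$. Hence $\Delta\ge Y_1\sin\vartheta$, and the integral is at least $I/2$.

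For the upper estimate, label the stars so that $b_1\le b_2$. Because $|k'|\le k/b$ and $k/b$ decreases, Eq. (2.3) gives $\Delta\le k_1s/b_1$.

- If $b_1\ge s$, this implies $\Delta\le2Y_1$.
- If $b_1<s$, then $b_2<2s$, and $\Delta\le k_1+k_2\le2Y_1+3Y_2$.

In both cases $\Delta^2\le13(Y_1^2+Y_2^2)$, so the integral is at most $26I$.

Now $I$ increases with $s$, while $I/s^2$ decreases. Since $s\le2a$,

$$
\frac{s^2}{4a^2}\,I(a,w)\le I(s,w)\le4I(a,w).
$$

The mean of $s^2$ is $\frac23\langle r^2\rangle\ge\frac23a^2$. Summing over perturbers gives

$$
\frac{H(a)}{12}\le h(a,e)\le104\,H(a).
\tag{A.1}
$$

Equation (3.2) shows directly that $H/a^2$ decreases with $a$. After the substitution $b=a\xi$, its integrand becomes

$$
2\pi\xi\,\min\left\{\left[\frac{2Gm(a\xi)}{V\xi(1+\xi)}\right]^2,\;GMa\right\},
$$

so $H$ increases with $a$. It follows that $h_-\ge H/12$ and $h_+\le104H$.

The first of these gives $\bar T\le38w/H$. The second gives

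$$
t_{\rm cap}\ge\int_0^w\frac{(w'/w)^2\,dw'}{104\,H(a)}=\frac{w}{312\,H(a)} .
$$

Between $a$ and $2a$, the ratio $w/H$ falls by at most a factor $8$. This completes Eq. (3.5).

## Appendix B: Very tight orbits

In Appendices B and C, powers of $w$ are set to zero on unbound orbits, and $C$ denotes constants independent of the orbit.

Let $v_e^2=2GM/r$. As a function of velocity, $w^2$ is continuously differentiable and at most $v_e^4$. Its second derivative along any line is at most $8v_e^2$. The bracket in Eq. (2.5) is thus at most $\min(4v_e^2\Delta^2,v_e^4)$. Equation (2.4) and $\langle r^{-1/2}\rangle\le a^{-1/2}$ give

$$
\mathcal Lw^2\le2\pi^2G\rho\,\langle rv_e^3\rangle\le Cw^{1/2}.
\tag{B.1}
$$

Since $w^{3/2}$ is a concave function of $w^2$,

$$
\mathcal Lw^{3/2}\le\tfrac34w^{-1/2}\mathcal Lw^2\le C .
$$

Therefore $\mathbb E\,w^{3/2}\le w_0^{3/2}+C\min(t,T)$ at any stopping time no later than $t$. This excludes escape to $w=\infty$. It also makes $w$ uniformly integrable on finite time intervals, and for all times if $T<\infty$.

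To prove Eq. (3.7), replace $\phi$ by its tangent line above some $W>w_0$. This preserves convexity and Eq. (3.6), and it does not increase $\phi$. Apply Dynkin's formula up to time $t$, stopping earlier if $w$ exceeds $W'$. The modified function grows linearly, so uniform integrability allows $W'\to\infty$. This gives the second inequality in Eq. (3.7). If $T<\infty$, we may also let $t\to\infty$, which gives the first. If $T=\infty$, the first is trivial.

In the clock of Section 4.1, Eq. (B.1) gives $\mathbb E\,w_\tau^2\le w_0^2e^{C\tau}$, also for the stopped process. Hence $\Omega_\tau$ is uniformly integrable on finite clock intervals. Since $\psi$ is bounded, the reweighting factor is a martingale with mean one.

## Appendix C: Derivation of the tails

Set $GM=1$, $x=e^2$ and $p_0=\alpha/2-1$. By scaling, Eqs. (4.2) and (4.6) give

$$
\mathcal Lw^p=-\psi_p(e)\,w^{p-3\alpha/2}.
$$

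Three properties of $\psi_p$ are needed.

1. $\psi_{p_0}=0$, because $C_{p_0}=0$.
2. $\psi_{\alpha/2}\ge\epsilon>0$ for all $e$. Here the hypergeometric function equals one, and $r\ge a$ for at least half of each orbit.
3. $\psi_p$ is bounded in $e$ for $-1<p<\alpha$. Euler's transformation turns the right side of Eq. (4.2) into $C_pc^\alpha w^{p-\alpha}\,{}_2F_1(-\frac\alpha2,p+\frac{1-\alpha}2;\frac12;u^2/c^2)$. This hypergeometric function is bounded for $p<\alpha$, and $rc\le2\sqrt a$.

Use the clock $d\tau=w^{-3\alpha/2}dt$. Property 1 makes $w^{p_0}$ a local martingale. Property 3, with any $p\in(-1,p_0)$, makes it uniformly integrable on finite clock intervals. Together with property 2, this gives

$$
\mathbb E\,w_\tau^{p_0}=w_0^{p_0},\qquad\mathbb E\,w_\tau^{\alpha/2}\le w_0^{\alpha/2}e^{-\epsilon\tau}
\tag{C.1}
$$

for every initial eccentricity.

**Probability of reaching a wide orbit.** Fix $w_*=1/a<w_0$. Let $P$ be the probability of ever entering $0<w\le w_*$, and let $w'$ be the value on entry. Histories that have not entered by clock time $\tau$ contribute at most $w_*^{p_0-\alpha/2}\,\mathbb E\,w_\tau^{\alpha/2}$ to the martingale, and this tends to zero. Optional stopping gives

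$$
P\;\mathbb E[w'^{\,p_0}\mid\text{entry}]=w_0^{p_0}.
$$

A kick from $u$ to $u'$ lands in $dw'$ at a rate proportional to $|u'-u|^{-1-\alpha}dw'/|u'|$. Here $|u'|=\sqrt{c^2-w'}>|u|$, so the rate increases with $w'$ on $(0,w_*)$ for either sign of $u'$. Thus $w'$ is stochastically larger than a uniform variable on that interval. Consequently

$$
w_*^{p_0}\le\mathbb E[w'^{\,p_0}\mid\text{entry}]\le\frac{w_*^{p_0}}{1+p_0},
$$

and

$$
\frac\alpha2\left(\frac{a_0}a\right)^{1-\alpha/2}\le P\le\left(\frac{a_0}a\right)^{1-\alpha/2}.
\tag{C.2}
$$

Moreover, at least half of the entries have $w'\ge w_*/2$.

**Time spent there.** After entry, property 2 and Dynkin's formula give $\epsilon\,\mathbb E\int w^{-\alpha}dt\le w_*^{\alpha/2}$. The mean time spent at $w\le w_*$ is therefore at most $w_*^{3\alpha/2}/\epsilon$. With Eq. (C.2), this proves the upper bound in Eq. (4.7).

For the lower bound, choose a smooth function $0\le\phi\le1$ of $w/w_*$, equal to one on $[\frac12,1]$ and supported in $[\frac14,2]$. Outside its support, $\mathcal L\phi\ge0$.

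Inside the support, work in units with $w_*=1$. The second derivative of $\phi$ along any line is at most $C(1+v_e^2)$ in magnitude, so

$$
|(-\partial_{\mathbf d}^2)^{\alpha/2}\phi|\le C(1+v_e^2)^{\alpha/2}.
$$

Because $r\le8$ and $rv_e^2=2$, Eq. (4.6) gives $|\mathcal L\phi|\le Cw_*^{-3\alpha/2}$ after restoring units.

By Dynkin's formula, an entry with $w'\ge w_*/2$ is followed by a mean time of at least $w_*^{3\alpha/2}/C$ at $w\le2w_*$. Combining this with Eq. (C.2), and replacing $a$ by $2a$, proves the lower bound.

**Lifetime moments.** In the clock $\tau$, detailed balance holds with respect to $w^{-D}d\ln w\,dx$, where $D=3(1+\alpha)/2$. By scale invariance, the transition probability $K_\tau$ depends on the initial and final $w$ only through $\xi=\ln(w_\tau/w_0)$. Detailed balance then reads

$$
dx\,K_\tau(x;d\xi,dx')=e^{-D\xi}\,dx'\,K_\tau(x';d(-\xi),dx).
$$

Put $p_*=D-p_0=5/2+\alpha$. Multiply by $e^{p_*\xi}g(x')$ for any $g\ge0$, integrate, and use the first part of Eq. (C.1). For a thermal start this gives

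$$
\mathbb E\left[w_\tau^{p_*}g(x_\tau)\right]=w_0^{p_*}\int_0^1g(x)\,dx .
\tag{C.3}
$$

The random lifetime is $\mathcal T=\int_0^\infty w_\tau^{3\alpha/2}d\tau$. Let $j_*=2p_*/(3\alpha)$, which is the right side of Eq. (4.8) and exceeds one.

For $1\le j<j_*$, the power $3\alpha j/2$ lies between $\alpha/2$ and $p_*$. Hölder's inequality, with Eqs. (C.1) and (C.3), shows that $\mathbb E\,w_\tau^{3\alpha j/2}$ decays exponentially. Minkowski's inequality then gives $\mathbb E\,\mathcal T^j<\infty$. Lower moments are finite as well.

For $j=j_*$, split $\mathcal T$ into the contributions $\mathcal T_i$ of the clock intervals $[i,i+1]$. Then $\mathcal T^{j_*}\ge\sum_i\mathcal T_i^{j_*}$. By scaling, the mean of $\mathcal T_i^{j_*}$ given the orbit at $\tau=i$ is $w_i^{p_*}g(x_i)$, for one fixed positive function $g$. Equation (C.3) shows that every term of the sum has the same positive mean. Hence $\mathbb E\,\mathcal T^{j_*}=\infty$, and all higher moments diverge too.

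## References

[1] J. N. Bahcall, P. Hut and S. Tremaine, Astrophys. J. 290 (1985) 15.

[2] M. D. Weinberg, S. L. Shapiro and I. Wasserman, Astrophys. J. 312 (1987) 367.

[3] J. Yoo, J. Chanamé and A. Gould, *The end of the MACHO era*, astro-ph/0307437.

[4] Q. Qiu, Y. Gao, H. Tian, K. Wang, Z. Wang and X. Yang, *Wide binary evaporation by dark solitons: implications from the GAIA catalog*, arXiv:2404.18099.

[5] J. Peñarrubia, *Stochastic tidal heating by random interactions with extended substructures*, arXiv:1901.11536.

[6] C. Hamilton and S. Modak, *Eccentricity dynamics of wide binaries II*, arXiv:2311.04352.

[7] A. Caputo, G. M. Tomaselli and C. Hamilton, *Evolution of binaries under stochastic perturbations*, arXiv:2607.12011.

[8] M. O. Olea-Romacho, *Wide binaries in ultra-faint dwarf galaxies as a probe of extended dark objects*, arXiv:2607.18185.

[9] C. Shariat et al., *Wide binaries in an ultra-faint dwarf galaxy* (2025). We take its inputs as quoted in Ref. [8].

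[10] J. Binney and S. Tremaine, *Galactic Dynamics*, 2nd ed., Princeton University Press (2008), Chapter 8.

[11] E. D. Ramirez and M. R. Buckley, *Constraining dark matter substructure with Gaia wide binaries*, arXiv:2209.08100.

[12] B. F. Collins and R. Sari, *Lévy flights of binary orbits due to impulsive encounters*, arXiv:0810.1525.

[13] W. E. Pruitt, Ann. Probab. 9 (1981) 948.

[14] R. K. Getoor, Trans. Amer. Math. Soc. 101 (1961) 75.

[15] B. Dyda, *Fractional calculus for power functions*, arXiv:1103.3387.

[16] J. Lamperti, Z. Wahrsch. Verw. Gebiete 22 (1972) 205.

[17] V. Rivero, Bernoulli 11 (2005) 471.

[18] S. Modak and C. Hamilton, *Eccentricity dynamics of wide binaries I*, arXiv:2303.15531.

[19] Y.-F. Jiang and S. Tremaine, *The evolution of wide binary stars*, arXiv:0907.2952.
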